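\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\de}{\delta}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\coker}{\operatorname{coker}}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Small matrix factorizations of power series of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every complex power series in $n$ variables of order at least $n/2+4$ has a reduced matrix
factorization of size $2^{\lceil 3n/4\rceil-1}$. The same construction gives free $\Z/2$-graded differential
modules of rank $2^{\lceil 3n/4\rceil}$ with nonzero homology of finite length. Using the Atiyah class, we prove that
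in characteristic zero this rank is the smallest possible for Koszul differential modules whose entries generate
a monomial ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(S,\m)$ be a regular local ring of dimension $n$. Recall that a matrix factorization of $f\in S$ of {\it size} $s$
is a free module $E=E_0\oplus E_1$, with both summands of rank $s$, together with an odd endomorphism $\de$ such that
$\de^2=f\cdot\id$. It is {\it reduced} if $\de(E)\subset\m E$. For $0\ne f\in\m$, reduced factorizations correspond
to maximal Cohen--Macaulay modules over $S/(f)$ without free summands (see \cite{Eis}). For $f=0$ they are minimal free
$\Z/2$-graded differential modules.

Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that if $f$ has an isolated singularity, then every nonzero
reduced factorization has size at least $2^{\lceil n/2\rceil-1}$. This size is attained by quadrics.
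For an arbitrary $f\in\m^2$, the standard construction is the stabilization of the residue field, which has
size $2^{n-1}$.

Our aim is to show that this upper bound is exponentially far from the truth for every $f$ of sufficiently
high order, generic ones included. We do not prove or disprove the conjecture, and we do not determine the minimal size.
What we obtain is the exponent $3n/4$, together with a proof that it is optimal in a restricted class.

\medskip

\noindent
{\bf Theorem A}. {\it Let $S$ be a complete regular local ring of dimension $n\ge1$ in which $2$ is invertible.
Let $j$ be an integer with $0\le j\le n/4$, and let $f\in\m^{2j+4}$. Then
$$f=u_1v_1+\ldots+u_rv_r,\qquad r=n-j,$$
where the $u_i$ and $v_i$ generate an $\m$-primary ideal. Consequently, $f$ has a reduced matrix factorization
of size $2^{r-1}$ which is contractible on the punctured spectrum.

In particular, taking $j=\lfloor n/4\rfloor$ we get the following.

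\noindent
(i) If $n\ge2$ and $f$ is irreducible of order at least $n/2+4$, then $S/(f)$ has a nonfree maximal
Cohen--Macaulay module of rank $2^{\lceil 3n/4\rceil-2}$.

\noindent
(ii) There is a free $\Z/2$-graded differential $S$-module of total rank $2^{\lceil 3n/4\rceil}$ whose homology is
nonzero and of finite length.}

\medskip

Let us compare (ii) with earlier work. Avramov, Buchweitz and Iyengar \cite{ABI} conjectured that a differential
module with a free flag and nonzero homology of finite length has rank at least $2^n$. An example of theirs,
of rank two in two variables, shows that the flag is needed. Iyengar and Walker \cite{IW} disproved the conjecture
for $n\ge8$ in residue characteristic different from $2$, and VandeBogert \cite{VdB} proved it for regular rings of
characteristic $2$. Without a flag one can reach rank of order $3^{n/2}\approx1.732^n$ by adding a generic cubic form to
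the Koszul differential, provided the cohomology of that form has the expected size. Such a twist cannot give a smaller
order, by the lower bound of Mark \cite{Mark}. The modules in (ii) have rank of order $2^{3n/4}\approx 1.682^n$.
We make no claim that they admit free flags.

The proof of Theorem A starts from $f=0$, that is, from a finite map to a quadric cone. In geometric terms we use
a join of conics. The conic underlies the example of \cite{ABI}. A join of two conics gives a morphism from $\P^3$ to
the Klein quadric, and morphisms of this kind go back to Tango \cite{Tango}.
Paranjape and Srinivas \cite{PS} showed that in characteristic zero a smooth quadric of dimension at least $3$ is not the
image of a projective space under a finite morphism. Our second result limits the construction in higher codimension.

\medskip

\noindent
{\bf Theorem B}. {\it Let $k$ be an algebraically closed field of characteristic $0$, and let $S=k[[x_1,\ldots,x_n]]$.
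Suppose that $w_1,\ldots,w_N$ generate an $\m$-primary ideal $I$ and satisfy
$$w_1^2+\ldots+w_N^2=0.$$
Then for every local monomial order one has
$$N+\mu(\ini(I))\ge 3n.$$
In particular, if $I$ is a monomial ideal then $N\ge\lceil 3n/2\rceil$. This value is attained by quadratic forms.}

\medskip

A sum of $r$ products is a sum of $2r$ squares of elements generating the same ideal. Hence the number
$r=\lceil 3n/4\rceil$ in Theorem A cannot be lowered for $f=0$, as long as the ideal is monomial. We do not know whether
$N\ge 3n/2$ holds for all ideals.

\medskip

\noindent
{\it Conventions and notation}. We denote by $\mu(J)$ the minimal number of generators of an ideal $J$.
A local monomial order is a multiplicative total order on monomials in which a monomial of smaller degree is
larger. For $0\ne g\in k[[x_1,\ldots,x_n]]$ we denote by $\ini(g)$ the largest monomial occurring in $g$.
The ideal $\ini(I)$ is generated by these monomials for $0\ne g\in I$.

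\section{Construction of the factorizations}

\subsection{Koszul factorizations}

We recall a standard construction (see \cite{BGS}). Let $u_1,\ldots,u_r,v_1,\ldots,v_r\in\m$, where $r\ge1$,
and set $f=\sum u_iv_i$. Let $e_i$ and $\iota_i$ be the operators of exterior multiplication and contraction on
$E=\bigwedge^\bullet S^r$ associated with the standard basis. Put
$$\de=\sum_i(u_ie_i+v_i\iota_i).$$
Then $(E,\de)$, graded by parity, is a reduced factorization of $f$ of size $2^{r-1}$.

\begin{lem}\label{koszul-lem}
Assume that the $u_i$ and $v_i$ generate an $\m$-primary ideal $I$.

\noindent
(i) The factorization $(E,\de)$ is contractible at every prime different from $\m$.

\noindent
(ii) If $f=0$, then its homology is nonzero and has finite length.

\noindent
(iii) If $f$ is irreducible and $r\ge2$, then $M=\coker(\de:E_1\to E_0)$ is a nonfree maximal Cohen--Macaulay
$S/(f)$-module of rank $2^{r-2}$.
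\end{lem}

\begin{proof}
We have $\de\iota_i+\iota_i\de=u_i$ and $\de e_i+e_i\de=v_i$. Thus every element of $I$ acts by a null-homotopic map.
This proves (i) and the finiteness in (ii). If $f=0$ and the homology vanished, then
$$\ldots\to E_1\to E_0\to E_1\to E_0$$
would be an infinite minimal free resolution of a finitely generated module. This is impossible since $S$ is regular.

In (iii) the module $M$ has projective dimension $1$ over $S$, so it is maximal Cohen--Macaulay over $S/(f)$.
It has no free summands because $\de$ is reduced (see \cite{Eis}). Since $f$ annihilates $M$, the rank of $M$ is the
length of its localization at $(f)$. This length is the order of vanishing of $\det(\de|_{E_1})$ along $f=0$.

To compute the determinant, we may treat the $u_i$ and $v_i$ as independent variables over $\Z$. It then divides a power
of the polynomial $\sum u_iv_i$, which is irreducible for $r\ge2$, and it has degree $2^{r-1}$. Hence it
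equals $\pm f^{2^{r-2}}$.
\end{proof}

\subsection{The case $f=0$}

Write a regular system of parameters of $S$ as
$$a_1,b_1,c_1,d_1,\ \ldots,\ a_j,b_j,c_j,d_j,\ y_1,\ldots,y_{n-4j}.$$
For each group of four parameters we use the identity
\begin{equation}\label{basic-eq}
a^2\cdot b^2+c^2\cdot(-d^2)+(ab+cd)\cdot(cd-ab)=0,
\end{equation}
and for each remaining parameter the identity $y\cdot0=0$. Their sum is a relation
\begin{equation}\label{zero-eq}
\sum_{i=1}^r u_i^0v_i^0=0,\qquad r=3j+(n-4j)=n-j.
\end{equation}
Since $2$ is invertible, the $u^0_i$ and $v^0_i$ generate the $\m$-primary ideal
$$I=\sum_{s=1}^j\bigl((a_s,b_s)^2+(c_s,d_s)^2\bigr)+(y_1,\ldots,y_{n-4j}).$$

\begin{lem}\label{order-lem}
One has $\m^{2j+4}\subset\m I^2$.
\end{lem}

\begin{proof}
Consider a monomial of degree $2j+3$ in the parameters. Let $t_1,\ldots,t_{2j}$ be its degrees in the $2j$ pairs
$(a_s,b_s)$ and $(c_s,d_s)$, and let $t_0$ be its degree in the $y$'s. It belongs to $I^t$, where
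$$t=t_0+\sum_{s=1}^{2j}\lfloor t_s/2\rfloor\ge\frac{(2j+3)-2j}{2}.$$
As $t$ is an integer, $t\ge2$. So $\m^{2j+3}\subset I^2$, and we multiply this inclusion by $\m$.
\end{proof}

\subsection{The general case}

The next lemma is a form of the familiar fact that a nondegenerate quadratic form over a complete local ring
is determined by its reduction.

\begin{lem}\label{perturb-lem}
Let $S$ be complete, with $2$ invertible. Let $G$ be an invertible symmetric $N\times N$ matrix over $S$, and
let $w\in S^N$ be a vector whose entries generate an ideal $I$. Then for every $h\in\m I^2$ there exists
$P\in\operatorname{GL}_N(S)$ such that
$$(Pw)^tG(Pw)=w^tGw+h.$$
\end{lem}

\begin{proof}
We can write $h=w^tCw$, where $C$ is a symmetric matrix with entries in $\m$. Set $T=G^{-1}C$ and
$$P=\sum_{i\ge0}\binom{1/2}{i}T^i.$$
The coefficients lie in $\Z[1/2]$, and the series converges because $T$ has entries in $\m$.
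The matrix $P$ is congruent to the identity modulo $\m$, and $P^2=1+T$.
From $T^tG=C=GT$ we get $P^tG=GP$. Therefore
$$P^tGP=GP^2=G+C,$$
which gives the required equality.
\end{proof}

\subsection{Proof of Theorem A}

Let $G$ be the symmetric matrix of the quadratic form $\sum_{i=1}^rU_iV_i$. Let $w=(u^0,v^0)$ be the vector from
\eqref{zero-eq}, so that $w^tGw=0$. By Lemma \ref{order-lem} we have $f\in\m I^2$. Applying Lemma \ref{perturb-lem} with $h=f$,
we obtain a vector $(u,v)=Pw$ such that $f=\sum u_iv_i$. Since $P$ is invertible, its entries again generate $I$.

The remaining assertions follow from Lemma \ref{koszul-lem} and the equality
$n-\lfloor n/4\rfloor=\lceil 3n/4\rceil$.
\qed

\begin{rem}
Even if $f$ is a homogeneous polynomial, the $u_i$ and $v_i$ cannot in general be chosen homogeneous.
By \cite{BBOV}, the least number of products of forms of positive degree needed to express a general complex form is the least
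codimension of a linear subspace on which it vanishes. A general hypersurface of degree $e\ge n/2+4$ in $\P^{n-1}$ contains no plane,
since $\binom{e+2}{2}>3(n-3)$. Thus its equation needs at least $n-2$ homogeneous products, whereas $\lceil 3n/4\rceil$ products
suffice in the ring of power series.
\end{rem}

\section{A lower bound in characteristic zero}

In this section $S=k[[x_1,\ldots,x_n]]$, and we write $\partial_l=\partial/\partial x_l$.

\subsection{The Atiyah class and Jacobian minors}

If $\de^2=0$, then the matrices $\partial_l\de$ anticommute with $\de$. Up to sign, they represent the components of the
Atiyah class (see \cite{DM}). For a Koszul differential module they correspond to cycles in the ordinary Koszul complex on the
entries. Long products of these cycles are boundaries for reasons of depth, which gives the following constraint.

\begin{prop}\label{minor-prop}
Let $w_1,\ldots,w_N$ generate an $\m$-primary ideal $I$ and satisfy $\sum w_i^2=0$. Set $c=N-n$.
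Then for any $g_1,\ldots,g_{c+1}\in I$, all minors of size $c+1$ of the matrix $(\partial_lg_i)$ belong to $I$.
\end{prop}

\begin{proof}
Let $K_\bullet$ be the Koszul complex on $w_1,\ldots,w_N$. We view it as the exterior algebra on generators
$\epsilon_1,\ldots,\epsilon_N$, with the derivation $d(\epsilon_i)=w_i$. The ideal $I$ has grade $n$. Hence
$H_i(K_\bullet)=0$ for $i>N-n=c$ (see \cite[Thm.\ 1.6.17]{BH}).

Differentiating the relation $\sum w_i^2=0$ shows that
$$z_l=\sum_i(\partial_lw_i)\,\epsilon_i\in K_1$$
is a cycle for every $l$. So any product $z_{l_1}\wedge\ldots\wedge z_{l_{c+1}}$ is a cycle in $K_{c+1}$.
It is then a boundary, and therefore lies in $IK_{c+1}$. The coefficients of these products are exactly the minors of size
$c+1$ of the matrix $(\partial_lw_i)$. Thus all those minors belong to $I$.

Finally, if $g_s=\sum_ih_{si}w_i$, then $\partial_lg_s\equiv\sum_ih_{si}\partial_lw_i$ modulo $I$.
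The assertion now follows from the Cauchy--Binet formula.
\end{proof}

\subsection{Proof of Theorem B}

Set $c=N-n$, which is nonnegative because $I$ is $\m$-primary. The ideal $\ini(I)$ is also $\m$-primary, so its minimal
monomial generators include pure powers $x_1^{p_1},\ldots,x_n^{p_n}$. There are $\nu=\mu(\ini(I))-n$ other minimal generators.
The inequality to be proved is equivalent to $n-\nu\le c$. Suppose that $n-\nu\ge c+1$.

For each of the $\nu$ other generators choose a variable dividing it. We can find a set $J\subset\{1,\ldots,n\}$ of cardinality
$c+1$ which avoids all the chosen variables. Then the monomial
$$\xi=\prod_{i\in J}x_i^{p_i-1}$$
is divisible by no minimal generator of $\ini(I)$. So $\xi\notin\ini(I)$.

For each $i\in J$ choose $g_i\in I$ with $\ini(g_i)=x_i^{p_i}$ and leading coefficient $1$. Put
$$D=\det(\partial_lg_i)_{i,l\in J}.$$
By Proposition \ref{minor-prop} we have $D\in I$. We claim that $D\ne0$ and $\ini(D)=\xi$, which is a contradiction.

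Indeed, $D\cdot\prod_{l\in J}x_l=\det(x_l\partial_lg_i)$ is multilinear in the $g_i$. A choice of one monomial $x^{\alpha_i}$ from
each $g_i$ contributes the product of their coefficients times
$$\det(\alpha_{il})_{i,l\in J}\cdot\prod_{i\in J}x^{\alpha_i}.$$
Choosing all the leading monomials gives $\prod_{i\in J}p_ix_i^{p_i}$, which is nonzero in characteristic $0$.
Every other choice gives a strictly smaller monomial. This proves the claim, and with it the inequality.

If $I$ is monomial, then $\mu(\ini(I))=\mu(I)\le N$, so $2N\ge3n$.

To see that $\lceil 3n/2\rceil$ is attained, group the variables into pairs and use, for each pair $(a,b)$, the identity
$$(a^2-b^2)^2+(2ab)^2+\bigl(\sqrt{-1}\,(a^2+b^2)\bigr)^2=0.$$
If $n$ is odd, use $(y^2)^2+(\sqrt{-1}\,y^2)^2=0$ for the remaining variable $y$. We get $\lceil 3n/2\rceil$ quadratic forms whose
squares sum to zero and which generate an $\m$-primary monomial ideal.
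\qed

\end{document}
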